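# Confinement of matroid representations to arbitrary subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Confinement Theorem of Pendavingh and van Zwam applies to an induced sub-partial field of a commutative partial field. We prove a confinement theorem for an arbitrary subgroup of an arbitrary group of coefficients. It covers non-induced sub-partial fields, skew partial fields, and oriented and valuated matroids. Minimal obstructions can then be arbitrarily large, but we show that their failure is concentrated on a bounded number of bases. In the induced case we recover the original finite check with a stronger conclusion.

## 1. Introduction

### 1.1 Known results

A partial field is a pair $\mathbb P=(R,G)$, where $R$ is a commutative ring and $G$ is a group of units containing $-1$. A sub-partial field $\mathbb P'=(R',H)$ is *induced* if $H=G\cap R''$ for some subring $R''\subseteq R'$.

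**Confinement Theorem** (Pendavingh and van Zwam [11, Theorem 3.3]). *Let $\mathbb P'$ be an induced sub-partial field of $\mathbb P$. Let $A$ be a 3-connected $\mathbb P$-matrix with a 3-connected scaled $\mathbb P'$-matrix $B$ as a submatrix. If $A$ is not a scaled $\mathbb P'$-matrix, then neither is some 3-connected minor of $A$ that consists of a copy of $B$, at most one extra row, and at most one extra column. If both a row and a column are added, at least one of the two intermediate matrices is 3-connected.*

This generalizes Whittle's Stabilizer Theorem [14] and is related to the theory of universal stabilizers [9]. To my knowledge it is the strongest confinement theorem in the literature.

For more general commutative coefficients, Wenzel [13] showed that the inner Tutte group is generated by $-1$ and cross ratios. Baker, Lorscheid and Zhang [2, 3] present the foundation of a matroid in terms of small minors, also within the class of 3-connected matroids. Those results do not retain a prescribed minor, as confinement requires.

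We remove the hypotheses of inducedness and commutativity, and we do not need an ambient ring.

### 1.2 Setting

Matroid terminology and standard facts are as in [10]. We write $X+x$ and $X-x$ for adding and removing an element, and $\lambda$ for the connectivity function.

Throughout, $G$ is a group with a distinguished central element $-1$ whose square is $1$, and $H$ is any subgroup containing $-1$.

A **$G$-matroid** is a matroid on a finite set $E$ together with, for each basis $B$, a $B\times(E-B)$ matrix $A^B$ over $G\cup\{0\}$. We require that $A^B_{xy}\ne0$ exactly when $B-x+y$ is a basis. In that case, with $A=A^B$ and $A'=A^{B-x+y}$, the following must hold for all $u\in B-x$ and $v\in E-B-y$:

* **(P1)** $A'_{yx}=A_{xy}^{-1}$, $\ A'_{yv}=A_{xy}^{-1}A_{xv}$, and $A'_{ux}=-A_{uy}A_{xy}^{-1}$.
* **(P2)** $A'_{uv}=A_{uv}-A_{uy}A_{xy}^{-1}A_{xv}$ whenever at least one of the two terms on the right is zero.

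These are the pivot rules that need no addition. There are two main sources of examples.

1. A representation matrix over a partial field or skew partial field $(R,G)$ gives a $G$-matroid by pivoting. This includes representations over division rings and multilinear representations [12].
2. Let $\Delta$ be a weak Grassmann–Plücker function over a hyperfield, tract or pasture with unit group $G$ [1, 2]. Put $A^B_{xy}=\Delta(B[x\to y])/\Delta(B)$, where $B[x\to y]$ replaces $x$ by $y$ in an ordering of $B$. Alternation gives (P1), and the three-term Plücker relations give (P2). This includes oriented and valuated matroids.

For disjoint sets $C$ (independent) and $D$ (coindependent), the **minor** $M/C\backslash D$ has the matrices $A^B$ with $C\subseteq B\subseteq E-D$, with rows $C$ and columns $D$ removed. A **scaling** $s:E\to G$ replaces each $A^B_{xy}$ by $s_x^{-1}A^B_{xy}s_y$. An **isomorphism** is a scaling followed by a relabelling. An **$H$-matroid** is a $G$-matroid whose entries all lie in $H\cup\{0\}$.

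Fix a 3-connected $H$-matroid $N$ with $n\ge4$ elements. A **copy** of $N$ in $M$ is a minor of $M$ together with an isomorphism to $N$. The copy **extends** if its scaling extends to a scaling that makes $M$ an $H$-matroid. We call $M$ **confined** if every copy of $N$ in $M$ extends. Minors of confined $G$-matroids are confined.

If $G$ is abelian and $M$ has a copy of $N$, then $M$ is confined exactly when it can be scaled to an $H$-matroid (see §2). So the definition agrees with that of [11].

### 1.3 New results

Given a copy $M/C\backslash D$ of $N$, call a basis of $M$ **opposite** if it contains $D$ and avoids $C$. An opposite basis is determined by its intersection with the copy. Hence there are at most $\binom n{\lfloor n/2\rfloor}$ opposite bases, however large $M$ is.

**Theorem 1.** *Every 3-connected $G$-matroid that is not confined has a 3-connected minor $M$ with the following properties.*

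*(a) $M$ is not confined, but every proper minor of $M$, 3-connected or not, is confined.*

*(b) Let $M/C\backslash D$ be any copy of $N$ that does not extend. Its scaling extends to a scaling of $M$ under which $A^B_{xy}\in H$ whenever $B$ and $B-x+y$ are both non-opposite bases.*

Thus a single scaling makes all the minors $M/c$ ($c\in C$) and $M\backslash d$ ($d\in D$) into $H$-matroids. For commutative coefficients the conclusion is simpler.

**Corollary 2.** *Suppose that the $G$-matroid in Theorem 1 comes from a Grassmann–Plücker function. Then the function $\Delta$ of $M$ can be rescaled so that $\Delta(B)\in H$ for every non-opposite basis $B$. In particular, at most $\binom n{\lfloor n/2\rfloor}$ nonzero Plücker coordinates of $M$ lie outside $H$.*

Call a $G$-matroid **$H$-closed** if, under every scaling, $A'_{uv}\in H\cup\{0\}$ whenever $A_{uv},A_{uy},A_{xy},A_{xv}\in H$. This property passes to minors. Every representation over a skew partial field $(R,G)$ is $H$-closed provided that
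$$p\in H,\quad 1-p\in G\quad\Longrightarrow\quad 1-p\in H. \tag{1}$$
Induced sub-partial fields satisfy (1).

**Theorem 3.** *If $M$ in Theorem 1 is $H$-closed, then in (b) either $|C\cup D|=1$, or all of the following hold:*

* *$C=\{c\}$ and $D=\{d\}$;*
* *both $M/c$ and $M\backslash d$ are 3-connected;*
* *the underlying matroid of $M$ is the free splice of $M\backslash d$ and $M/c$, in the sense of Bonin and Schmitt [7]. That is,*
$$r_M(X)=\min\{\,r_{M\backslash d}(X-d)+|X\cap\{d\}|,\ \ r_{M/c}(X-c)+1\,\}. \tag{2}$$

Theorem 3 contains the Confinement Theorem for $n\geq 4$ and strengthens its conclusion in two ways. "At least one" becomes "both", and the matroid in the two-element case is determined by the two one-element minors. For stabilizers over fields, the form with "both" goes back to Whittle [14]. When $N$ has two or three elements, Lemma 8 below directly gives a four-element obstruction.

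Theorem 1 cannot in general be replaced by a bound on the size of $M$.

**Theorem 4.** *Let $G=\mathbb Q(t)^\times$, and let $H$ be the subgroup of elements of $t$-adic valuation zero. There is a fixed six-element $N$ for which there are arbitrarily large 3-connected $\mathbb Q(t)$-represented matroids satisfying Theorem 1(a).*

Section 5 also extends the Stabilizer Theorem to skew partial fields. Section 6 shows that its finite check fails for oriented matroids.

## 2. Sections

Let $G/H$ be the set of left cosets, on which $-1$ acts trivially. A **section** of a $G$-matroid $M$ is a map $\sigma:E\to G/H$ such that
$$A^B_{xy}\,\sigma(y)=\sigma(x)\qquad\text{whenever }A^B_{xy}\neq0 .$$
A scaling $s$ makes $M$ an $H$-matroid exactly when $e\mapsto s_eH$ is a section. Sections restrict to minors and are transported by isomorphisms.

The components of a matroid are those of the fundamental graph of any basis. This gives the following fact.

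**(U)** *The set on which two sections agree is a separator. In particular, a section of a connected $G$-matroid is determined by one value.*

A pair $(e,\omega)\in E\times G/H$ **extends in $M$** if some section of $M$ has value $\omega$ at $e$. If $s$ is the scaling of a copy of $N$ in $M$ and $e$ is an element of that copy, we call $(e,s_eH)$ a **seed** of $M$. Seeds of minors of $M$ are seeds of $M$.

By (U), a copy extends if and only if any one of its seeds extends. Therefore *$M$ is confined if and only if every seed of $M$ extends in $M$.*

If $G$ is abelian, translates of sections are sections. So if one section exists, every pair extends. This proves the remark in §1.2.

The **dual** of $M$ has nonzero entries $(A^*)^{E-B}_{yx}=-(A^B_{xy})^{-1}$. Substitution verifies (P1) and (P2). Duality preserves scalings and sections, and interchanges deletion and contraction. We may therefore dualize $M$ and $N$ together.

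The next two lemmas glue sections of single-element minors. Gluing of this kind is familiar from excluded-minor arguments such as [8].

**Lemma 5.** *Let $x$ be neither a loop nor a coloop of $M$. If $\sigma$ is a section of both $M\backslash x$ and $M/x$, then $\sigma$ extends to a section of $M$.*

*Proof.* For a basis $B$ avoiding $x$ and $u\in B$ with $A^B_{ux}\neq0$, put $\tau(B,u)=(A^B_{ux})^{-1}\sigma(u)$. Every such $B$ admits some $u$. We show that $\tau$ is constant. Write $A=A^B$.

Suppose $u\neq u'$ and $A_{ux},A_{u'x}\ne0$. By (P1), $A^{B-u+x}_{u'u}=-A_{u'x}A_{ux}^{-1}$. This is an entry of $M/x$, so $\tau(B,u)=\tau(B,u')$.

Next let $B'=B-u+v$ be a basis avoiding $x$. If $A_{ux}\neq0$, then $A^{B'}_{vx}=A_{uv}^{-1}A_{ux}$. Since $A_{uv}$ is an entry of $M\backslash x$,
$$\tau(B',v)=A_{ux}^{-1}A_{uv}\sigma(v)=\tau(B,u).$$
If $A_{ux}=0$, then (P2) shows that the nonzero entries of column $x$ are unchanged.

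The bases of $M\backslash x$ are connected by exchanges, so $\tau$ is constant. Let $\sigma(x)$ be its value. The section condition then holds in column $x$, and by (P1) also in row $x$. All other entries belong to $M\backslash x$ or $M/x$. ∎

**Lemma 6.** *Let $M$ be 3-connected with $|E|\ge5$, and let $e,x_1,x_2,x_3$ be distinct elements. If $(e,\omega)$ extends in all six minors $M\backslash x_i$ and $M/x_i$, then it extends in $M$.*

*Proof.* Put $x=x_1$. Let $y\in\{x_2,x_3\}$ and $F=E-x-y$. Let $\sigma_0,\sigma_1$ be the given sections of the two minors on $E-x$, and $\tau_0,\tau_1$ those of the two minors on $E-y$. Let $M_{ij}$ be the corresponding minor on $F$. Both $\sigma_i$ and $\tau_j$ restrict to sections of $M_{ij}$, and they agree at $e$.

The single-element minors of $M$ are connected. By Tutte's theorem, any given element of a connected matroid can be either deleted or contracted so as to preserve connectivity. So each row and each column of the array $(M_{ij})$ has a connected member. After possibly interchanging the two values of $j$, both $M_{00}$ and $M_{11}$ are connected.

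By (U), $\sigma_0=\tau_0$ and $\sigma_1=\tau_1$ on $F$. By (U) again,
$$S=\{f\in F:\sigma_0(f)=\sigma_1(f)\}$$
is a separator of both $M_{01}$ and $M_{10}$. It contains $e$. Put $S'=F-S$ and $r_0=r(M)$.

If these two minors are $M\backslash x\backslash y$ and $M/x/y$, then
$$r(S)+r(S')=r_0,\qquad r(S+x+y)+r(S'+x+y)=r_0+2.$$
If they are $M/x\backslash y$ and $M\backslash x/y$, then
$$r(S+x)+r(S'+x)=r(S+y)+r(S'+y)=r_0+1.$$
In either case, using submodularity in the second, we get $\lambda(S)+\lambda(S')\le2$.

Since $|F|\ge3$, 3-connectivity would make this sum at least $3$ if $S'$ were nonempty. Hence $\sigma_0=\sigma_1$ on $E-x-y$. This holds for both choices of $y$, so $\sigma_0=\sigma_1$. Now apply Lemma 5. ∎

## 3. Two-sums

Let $S$ and $T$ be disjoint sets. Let $M_S$ and $M_T$ be $G$-matroids on $S+p$ and $T+p$, where $p$ is not a loop or coloop of either. We allow $|S|=1$ or $|T|=1$.

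The bases $B$ of the underlying 2-sum correspond to the pairs of bases $(B_S,B_T)$ in which exactly one member contains $p$, through $B=(B_S\cup B_T)-p$. A $G$-matroid on this underlying matroid is the **2-sum** of the **parts** $M_S$ and $M_T$ if
$$A^B_{xy}=\begin{cases}A^{B_S}_{xy}&x,y\in S,\\ A^{B_T}_{xy}&x,y\in T,\\ A^{B_S}_{xp}A^{B_T}_{py}&x\in S,\ y\in T,\ p\in B_T.\end{cases} \tag{3}$$
By (P1), the remaining nonzero entries are the inverses of those in the third line. They satisfy the same formula with $S$ and $T$ interchanged.

The following decomposition is known for commutative coefficients; see [4].

**Lemma 7.** *If $(S,T)$ is a 2-separation of a connected $G$-matroid $M$, then $M$ is the 2-sum of $G$-matroids $M_S$ and $M_T$.*

*Proof.* The underlying matroid is a 2-sum of matroids $M_1$ on $S+p$ and $M_2$ on $T+p$.

In each $A^B$, one of the two blocks between $S$ and $T$ is zero. By (P2), an exchange within $T$ leaves the entries within $S$ unchanged. Bases with the same intersection with $S$ are connected by such exchanges. So the entries within $S$ depend only on $B\cap S$, and likewise for $T$.

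Let $\varepsilon=(I,x)$ range over the pairs with $x\in I\subseteq S$ for which $I$ and $I-x+p$ are bases of $M_1$. Let $\eta=(J,y)$ range over the pairs with $J+y\subseteq T$ for which $J+p$ and $J+y$ are bases of $M_2$. Put $a(\varepsilon,\eta)=A^{I\cup J}_{xy}$. These are exactly the nonzero entries with row in $S$ and column in $T$.

Write $\eta\sim\eta'$ if $a(\varepsilon,\eta)^{-1}a(\varepsilon,\eta')$ is independent of $\varepsilon$. This is an equivalence relation, and we claim that it has only one class.

First, $(J,y)\sim(J,y')$ for $y\neq y'$. Indeed, by (P1) the quotient equals $A^{(I-x)\cup(J+y)}_{yy'}$, which is an entry within $T$.

Next suppose that $J+p$ and $J'+p$ are bases of $M_2$ with $J'=J-u+v$.

* If $J+v$ is a basis of $M_2$, then $(J,v)\sim(J',u)$. By (P1) the quotient is $-(A^{I\cup J}_{uv})^{-1}$, and $A^{I\cup J}_{uv}$ is an entry within $T$.
* Otherwise $A^{I\cup J}_{xv}=0$ for all $\varepsilon$. By (P2), $a(\varepsilon,(J',y))=a(\varepsilon,(J,y))$ for every pair $(J,y)$.

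Every basis $J$ of $M_2/p$ occurs in some pair, and these bases are connected by exchanges. This proves the claim.

Fix $\varepsilon_0=(I_0,x_0)$ and $\eta_0=(J_0,y_0)$. The claim gives
$$a(\varepsilon,\eta)=a(\varepsilon,\eta_0)\cdot a(\varepsilon_0,\eta_0)^{-1}a(\varepsilon_0,\eta).$$
Let $M_S$ be $(M/J_0)|(S+y_0)$, with $y_0$ renamed $p$. Let $M_T$ be $(M/(I_0-x_0))|(T+x_0)$, with $x_0$ renamed $p$ and scaled by $a(\varepsilon_0,\eta_0)$. Then (3) holds. ∎

We use four properties of a 2-sum $M$. An isomorphism is *trivial on $S$* if it neither scales nor relabels any element of $S$.

* **(S1)** For $X\subseteq S$ we have $\lambda_{M_S}(X)=\lambda_M(X)$. Also, $M$ is connected exactly when both parts are.
* **(S2)** The sections of $M$ are exactly the maps obtained by combining sections of the two parts that agree at $p$.
* **(S3)** For $C,D\subseteq T$, the minor $M/C\backslash D$ is defined exactly when $M_T/C\backslash D$ is. If $p$ is neither a loop nor a coloop of the latter, then $M/C\backslash D$ is the 2-sum of $M_S$ and $M_T/C\backslash D$. Otherwise $S$ is a separator of $M/C\backslash D$.
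* **(S4)** If $M$ is connected, then $M_S$ is isomorphic to a minor of $M$ on $S+t$, for any $t\in T$. Conversely, every connected minor of $M$ with at least two elements, at most one of them in $T$, is isomorphic to a minor of $M_S$. These isomorphisms are trivial on $S$.

Property (S1) is standard, and (S3) is immediate from (3) and the description of the bases.

For (S2), the section conditions arising from the third line of (3) say that all the cosets $(A^{B_S}_{xp})^{-1}\sigma(x)$ and $A^{B_T}_{py}\sigma(y)$ coincide. Their common value is the value at $p$.

For (S4), formula (3) shows that a 2-sum with $U_{1,2}$ merely renames and scales $p$. A connected $M_T$ has a $U_{1,2}$-minor on $\{p,t\}$, which gives the first statement. For the converse, perform the removals in $T$ first. They reduce $M_T$ either to $U_{1,2}$ or to the single element $p$. In the latter case they reduce $M$ to $M_S\backslash p$ or $M_S/p$.

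The next lemma is a rooted, noncommutative form of Wenzel's theorem [13]. It also parallels Bixby's theorem on $U_{2,4}$-minors using a given element [5].

**Lemma 8.** *If $M$ is connected and $(e,\omega)$ does not extend in $M$, then it does not extend in some $U_{2,4}$-minor containing $e$.*

*Proof.* We may assume that $(e,\omega)$ extends in every connected proper minor containing $e$.

Suppose $|E|\le3$. Then the fundamental graph of a basis is a tree. We can scale, with $s_eH=\omega$, so that all entries of one matrix are $1$. By (P1), all entries of all the matrices are then $\pm1$, a contradiction.

Suppose $M$ has a 2-separation $(S,T)$ with $e\in S$. By (S4), $(e,\omega)$ extends to a section $\sigma$ of $M_S$. Let $U$ be a $U_{1,2}$-minor of $M_S$ on $\{e,p\}$. The 2-sum of $U$ and $M_T$ is a connected proper minor of $M$, so $(e,\omega)$ extends in it. By (S2) and (U), $M_T$ has a section with value $\sigma(p)$ at $p$. Combining this section with $\sigma$ gives a contradiction.

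Hence $M$ is 3-connected, and its single-element minors are connected. Lemma 6 gives $|E|=4$, so the underlying matroid is $U_{2,4}$. ∎

**Lemma 9.** *Let $L$ be a connected $G$-matroid, and let $K$ be a connected minor with at least two elements. Suppose every 2-separation of $L$ has a side containing at most one element of $K$. Then some 3-connected minor of $L$ has a minor isomorphic to $K$.*

*Proof.* We use induction on $|E(L)|$. If $L$ is not 3-connected, take a 2-separation $(S,T)$ with $|T\cap E(K)|\le1$. By (S4), $L_S$ has a minor $K'$ isomorphic to $K$ by an isomorphism trivial on $S$.

By (S1), a 2-separation $(X,(S+p)-X)$ of $L_S$ with $X\subseteq S$ gives a 2-separation $(X,E(L)-X)$ of $L$. These split $K'$ and $K$ in the same way. So the induction hypothesis applies to $L_S$ and $K'$. Finally, $L_S$ is isomorphic to a minor of $L$. ∎

## 4. Proof of Theorem 1

Let $M$ be a smallest 3-connected unconfined minor of the given $G$-matroid, and let $E=E(M)$. Since $|E|\geq 4$, $M$ is simple and cosimple, and its single-element minors are connected.

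### Part (a)

Call a proper minor of $M$ **tight** if it is connected and unconfined, while all its connected proper minors are confined. Suppose (a) fails. Then some single-element minor of $M$ is unconfined, so a tight minor exists.

**Claim 1.** *A tight minor $K$ has a unique 2-separation, up to the order of its sides. It can be written $(S,T)$ so that $|S|\ge3$ and $K_T$ has underlying matroid $U_{2,4}$. Some seed $(e,\omega)$ of $K_S$ with $e\in S$ does not extend in $K$.*

*Proof.* Fix a copy $N'$ of $N$ in $K$ that does not extend. By the choice of $M$, the minor $K$ is not 3-connected. Let $(S,T)$ be any 2-separation of $K$. As $N'$ is 3-connected, we may name the sides so that $|T\cap E(N')|\le1$. Then $|S|\ge3$.

Let $(e,\omega)$ be any seed given by $N'$ with $e\in S$. By (S4) it is a seed of $K_S$, and by tightness it extends to a section $\sigma$ of $K_S$. By (S2), the pair $(p,\sigma(p))$ does not extend in $K_T$.

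Lemma 8 gives a $U_{2,4}$-minor $U$ of $K_T$, containing $p$, in which this pair does not extend. The 2-sum of $K_S$ and $U$ is a connected minor of $K$. It has $(e,\omega)$ as a seed, and by (S2) and (U) this seed does not extend in it. Tightness gives $K_T=U$. In particular, $T$ is both a triangle and a triad of $K$.

Suppose $(S',T')$ is a different 2-separation, named in the same way. Orthogonality excludes $|T\cap T'|=1$. If $|T\cap T'|=2$, then the four-element set $T\cup T'$ has rank and corank two, so it is a separator. This is impossible because $|E(K)|\ge6$. Hence $T'\subseteq S$.

Choose the element $e$ above in $E(N')\cap S\cap S'$. By (S4), removing two elements of $T'$ gives a connected minor $K'$ isomorphic to $K_{S'}$, and $(e,\omega)$ extends in $K'$. By (S3) and (S1), $K'$ is the 2-sum of $K_T$ and a connected minor of $K_S$. By (S2) and (U), the pair $(p,\sigma(p))$ then extends in $K_T$, a contradiction. ∎

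**Claim 2.** *Let $K$, $S$, $T$ be as in Claim 1. Every connected proper minor $L$ of $M$ that has $K$ as a minor has a 2-separation $(\tilde S,\tilde T)$ with $S\subseteq\tilde S$ and $T\subseteq\tilde T$.*

*Proof.* A 2-separation of $L$ with at least two elements of $K$ on each side restricts to a 2-separation of $K$, which must be $(S,T)$ up to order. If $L$ had no such separation, Lemma 9 would give a 3-connected unconfined proper minor of $M$. ∎

Now fix a tight minor $K=M/C\backslash D$, with $S,T,e,\omega$ as in Claim 1. Write $M_z=M/z$ for $z\in C$, and $M_z=M\backslash z$ for $z\in D$.

**Claim 3.** *There is $z\in C\cup D$ with $\lambda_{M_z}(T)=1$.*

*Proof.* We use uncrossing in the manner of Bixby and Coullard (see [10]). Fix a basis $B$ with $C\subseteq B\subseteq E-D$. For disjoint $P,Q\subseteq E$, contract $B-(P\cup Q)$ and restrict to $P\cup Q$. Let $\rho(P,Q)$ be the connectivity of $P$ in the resulting minor. Then
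$$\rho(P,Q)=\varphi(P,Q)+\varphi(Q,P),\qquad \varphi(P,Q)=r\big((P-B)\cup(B-Q)\big)-|B-Q|.$$
Submodularity of $r$ gives
$$\rho(P,Q)+\rho(P',Q')\ge\rho(P\cap P',Q\cup Q')+\rho(P\cup P',Q\cap Q'). \tag{4}$$

By Claim 2, each $M_z$ has a 2-separation $(S_z,T_z)$ with $S\subseteq S_z$ and $T\subseteq T_z$. Choose $z$ and this separation so that $|T_z|$ is minimum.

Suppose there is an element $y\in T_z-T$. Then $y\in C\cup D$. Apply (4) to $(S_z,T_z)$ and $(S_y,T_y)$. The left side equals $2$. Each term on the right is at least $\rho(S,T)=1$, since connectivity does not increase under taking minors. So both terms equal $1$.

If $z\in T_y$, then $(S_z\cap S_y,\,T_z\cup T_y)$ partitions $E$ and is a 2-separation of $M$, which is impossible. If $z\in S_y$, then $(S_z\cup S_y,\,T_z\cap T_y)$ is a 2-separation of $M_y$ whose second side is smaller than $T_z$. This contradicts the choice of $z$. Hence $T_z=T$. ∎

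By duality we may assume that $z\in D$. The set $T$ has rank and corank two in $K$, so it has rank and corank at least two in $M\backslash z$. By Claim 3, both equal two. The two-element subsets of $T$ are independent and coindependent in $K$, and hence in $M\backslash z$. Therefore $T$ is a triangle of $M$ and a triad of $M\backslash z$.

Let $t\in T$, and write $T=\{t,u,v\}$. We show that $(e,\omega)$ extends in both $M\backslash t$ and $M/t$.

*Deletion.* Let $(P,Q)$ be a 2-separation of $M\backslash t$ with $z\in Q$. Neither side spans $t$, because $M$ is 3-connected. So we may assume that $u\in P$ and $v\in Q$.

One of $T$ and $T+z$ is a cocircuit of $M$. Hence $u$ lies in the coclosure of $Q$ in $M\backslash t$, and $\lambda_{M\backslash t}(Q+u)\le1$. Since $Q+u$ spans $t$, we get $\lambda_M(P-u)\le1$. Thus $|P|=2$.

So every 2-separation of $M\backslash t$ has a side of size two. If $M\backslash t$ were unconfined, it would have a tight minor. Claims 1 and 2 would then give a 2-separation of $M\backslash t$ with at least three elements on each side. Hence $M\backslash t$ is confined.

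Now $K\backslash t$ is the 2-sum of $K_S$ and $U_{2,3}$. By (S4), $(e,\omega)$ is a seed of $K\backslash t$, and so of $M\backslash t$. It therefore extends in $M\backslash t$. This holds for each $t\in T$.

*Contraction.* In $M/t$ the elements $u$ and $v$ are parallel. Decompose $M/t$ along the 2-separation $(E-T,\{u,v\})$. The first part is isomorphic to $M/t\backslash u$ by an isomorphism trivial on $E-T$. Since $M/t\backslash u$ is a minor of $M\backslash u$, the pair $(e,\omega)$ extends in the first part. The second part is connected and has three elements, so every pair extends in it by Lemma 8. By (S2), $(e,\omega)$ extends in $M/t$.

Lemma 6, applied to the three elements of $T$, shows that $(e,\omega)$ extends in $M$, and hence in $K$. This contradiction proves (a).

### Part (b)

Now let $M/C\backslash D$ be a copy of $N$ that does not extend. Scale and relabel so that it equals $N$. Fix $e\in E(N)$, so that $(e,H)$ does not extend in $M$. Fix a basis $B_0$ with $C\subseteq B_0\subseteq E-D$, and define $M_z$ for $z\in C\cup D$ as before.

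**Claim 4.** *Every $z\in C\cup D$ has a neighbour in $E(N)$ in the fundamental graph of $B_0$.*

*Proof.* Suppose that $z$ has none. By duality assume that $z\in C$. Since $M$ is cosimple, $z$ has two distinct neighbours $d_1,d_2$, and they lie in $D$.

For $d\in\{d_1,d_2\}$, let $L=M/(C-z)\backslash(D-d)$. Then $\{z,d\}$ is a cocircuit of $L$, so $E(N)$ is a hyperplane. The bases of this hyperplane are the bases of both $L/z\backslash d=N$ and $L/d\backslash z$.

For each such basis $B$, row $z$ of the matrix $A^{B+z}$ of $L$ vanishes on $E(N)$. By (P2), passing from $B+z$ to $B+d$ leaves the entries within $E(N)$ unchanged. So $L/d\backslash z=N$ as $G$-matroids.

Thus $N$ is a minor of both $M\backslash w$ and $M/w$ for each $w\in\{z,d_1,d_2\}$. By (a), $(e,H)$ extends in all six of these minors. Lemma 6 gives a contradiction. ∎

Scale each $z\in C\cup D$ so that some entry of $A^{B_0}$ joining it to $E(N)$ equals $1$.

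By (a), each $M_z$ has a section that equals $H$ throughout $E(N)$. For every other $w\in C\cup D$, the entry chosen for $w$ belongs to $M_z$. It forces this section to equal $H$ at $w$ as well. Hence every $M_z$ is an $H$-matroid under this one scaling.

It remains to consider an exchange between non-opposite bases $B$ and $B'=B-x+y$. Put
$$W(B)=(C\cap B)\cup(D-B).$$
Both $W(B)$ and $W(B')$ are nonempty, and they agree outside $\{x,y\}$. If they have a common element $z$, then $A^B_{xy}$ is an entry of $M_z$ and lies in $H$.

Otherwise one of these sets is $\{x\}$ and the other is $\{y\}$. So $x$ and $y$ both lie in $C$ or both lie in $D$. By duality assume that both lie in $D$.

Since $M$ is cosimple, $A^B_{xv}\ne0$ for some $v\neq y$. Now $A^B_{xv}$ is an entry of $M\backslash y$, and
$$A^{B'}_{yv}=(A^B_{xy})^{-1}A^B_{xv}$$
is an entry of $M\backslash x$. Both lie in $H$, so $A^B_{xy}\in H$. This completes the proof of Theorem 1. ∎

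*Proof of Corollary 2.* Use the scaling from (b), and normalize so that $\Delta(B_0)=1$. A non-opposite basis $B$ contains some $c\in C$ or avoids some $d\in D$. It can therefore be reached from $B_0$ by exchanges within $M/c$ or $M\backslash d$. Each such exchange multiplies $\Delta$ by an element of $H$. ∎

## 5. The closed case

*Proof of Theorem 3.* Use the scaling from Theorem 1(b). If one matrix $A^B$ had all its entries in $H\cup\{0\}$, then (P1), (P2) and closedness would make $M$ an $H$-matroid. So every matrix of $M$ has an entry outside $H\cup\{0\}$.

If $|C|\ge2$ or $|D|\ge2$, then neither $B_0$ nor any basis obtained from it by one exchange is opposite. By Theorem 1(b), all entries of $A^{B_0}$ would lie in $H\cup\{0\}$. Hence $|C|,|D|\le1$. Also $C\cup D\neq\emptyset$, since the copy does not extend.

Suppose that $C=\{c\}$ and $D=\{d\}$. For any basis $B$ of $N$, every entry of $A^{B+c}$ other than the $(c,d)$-entry belongs to $M/c$ or $M\backslash d$. Therefore
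$$A^{B+c}_{cd}\notin H\cup\{0\}\qquad\text{for every basis }B\text{ of }N. \tag{5}$$
In particular, $B+d$ is a basis of $M$ for every such $B$.

*The rank formula.* Both terms in (2) are upper bounds for $r_M(X)$. The first is attained unless $d\in X$ and $d\in\operatorname{cl}(X-d)$. The second is attained if $c\in\operatorname{cl}(X)$.

If neither were attained, some independent set $I\subseteq E(N)$ would span $d$ but not $c$. Extend $I+c$ to a basis $B+c$ of $M\backslash d$. Then $B+d$ is dependent, a contradiction. This proves (2).

*Connectivity.* By duality it suffices to treat $M/c$. Suppose it is not 3-connected. It is a connected single-element extension of $N$, so $d$ is parallel in $M/c$ to some $a\in E(N)$. As $M$ is simple, $\{a,c,d\}$ is a triangle of $M$. It is not also a triad, because $M$ is 3-connected and $|E|\ge6$.

Apply (S4) to the parallel pair $\{a,d\}$. It shows that $M/c\backslash a$ is isomorphic to $N$ by an isomorphism trivial on $E(N)-a$. So for $e\in E(N)-a$, the pair $(e,H)$ is a seed of $M\backslash a$. By Theorem 1(a), it extends to a section $\sigma$ of $M\backslash a$.

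Since $M\backslash a/c$ is a connected $H$-matroid, $\sigma$ equals $H$ on $E-\{a,c\}$. The element $c$ is not a loop of $M\backslash a\backslash d$. It is not a coloop either, since $\{a,c,d\}$ contains no cocircuit of $M$. As $M\backslash a\backslash d$ is an $H$-matroid, it follows that $\sigma(c)=H$.

Thus $M\backslash a$ is an $H$-matroid. This contradicts (5) for a basis $B$ of $N$ that avoids $a$. ∎

### An exact criterion over division rings

Let $k\subsetneq K$ be division rings, and take $H=k^\times$ and $G=K^\times$. Let $N$ be given by a $k$-matrix $A$. Here the two-element check involves only underlying matroids.

**Corollary 10.** *Let $\mathcal M$ be a minor-closed class of matroids. All 3-connected $K$-represented members of $\mathcal M$ are confined if and only if both of the following hold:*

1. *those with $n+1$ elements are confined;*
2. *$\mathcal M$ contains no free splice of a 3-connected single-element coextension and a 3-connected single-element extension of the $k$-matrix $A$ over $k$.*

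*Proof.* Sufficiency follows from Theorems 1 and 3, and the first condition is clearly necessary.

For the second condition, let a row $\gamma$, labelled $c$, give the coextension, and let a column $\delta$, labelled $d$, give the extension. Choose $\theta\in K-k$, and let $M$ be given by
$$\begin{pmatrix}A&\delta\\ \gamma&\theta\end{pmatrix}.$$
Pivots within $A$ keep the corner entry in $\theta+k$. So (5) holds, and the proof of the rank formula shows that $M$ is the free splice. It is 3-connected, because $M\backslash d$ is 3-connected, $M/c$ is simple, and $d$ is not a coloop.

A section equal to $H$ on $E(N)$ would equal $H$ at $c$ and $d$, by (U). This is impossible since $\theta\notin H$. So $M$ is not confined. ∎

### Stabilizers

Two $G$-matroids with the same underlying matroid form a single $(G\times G)$-matroid. Take the diagonal as the subgroup, with $-1=(-1,-1)$, and embed $N$ diagonally. A copy on which the two structures both equal $N$ then extends exactly when they differ by a scaling of the elements outside that copy.

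For a skew partial field $(R,G)$, the diagonal in $(R\times R,\,G\times G)$ satisfies (1). Theorems 1 and 3 therefore give the following.

**Corollary 11.** *Let $N$ be a 3-connected represented matroid over a skew partial field, with at least four elements. Say that $N$ stabilizes a matroid $M$ if any two representations of $M$ that both equal $N$ on a minor $M/C\backslash D$, under the same relabelling, differ by a scaling of $C\cup D$.*

*If $N$ fails to stabilize a 3-connected matroid, then it fails to stabilize a 3-connected minor of that matroid of one of three kinds: a single-element extension of $N$, a single-element coextension of $N$, or the free splice of a 3-connected single-element coextension and a 3-connected single-element extension.*

The same construction applies to orientations, using Corollary 2. Suppose that two orientations of a 3-connected matroid agree on a 3-connected minor $N$ with $n\ge4$ elements, but are not reorientations of each other. Then they remain inequivalent on some 3-connected minor with an $N$-minor on which, after reorientation, their chirotopes can be chosen to differ at no more than $\binom n{\lfloor n/2\rfloor}$ bases.

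## 6. Arbitrarily large minimal obstructions

The construction places $N$ and the single bad coordinate at complementary sets. It is in the spirit of the intertwine constructions of Vertigan and Bonin; see [6].

*Proof of Theorem 4.* Let $m\ge4$ and $r=m+3$. Let $E$ be the disjoint union of $\{1,\dots,6\}$ and two $m$-element sets $C$ and $D$. Put
$$(a_1,\dots,a_6)=(1,2,-3,10,20,40),\qquad Y_0=C\cup\{1,2,3\},\qquad X=D\cup\{4,5,6\}.$$

Consider the rational affine space of tuples $(a_z)_{z\in C\cup D}$ with
$$\sum_{c\in C}a_c=0,\qquad \sum_{d\in D}a_d=-70.$$
The sum $\sum_{y\in Y}a_y$ is constant on this space only if $Y$ contains or avoids each of $C$ and $D$. Since $6<r<2m$, an $r$-set of this kind consists of $C$ or $D$ together with three of $1,\dots,6$. Its sum is zero only when it is $Y_0$ or $X$.

By avoiding finitely many proper affine subspaces, we can therefore choose a point at which all the $a_e$ are distinct and $Y_0,X$ are the only $r$-sets with sum zero. Now replace one $a_d$, with $d\in D$, by $a_d+t$.

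Let $M$ be represented over $\mathbb Q(t)$ by the columns
$$(1,a_e,a_e^2,\dots,a_e^{r-2},a_e^{\,r})^{\mathsf T},\qquad e\in E.$$
The maximal minors of this matrix are the generalized Vandermonde determinants
$$\Delta(Y)=\prod_{\substack{i<j\\ i,j\in Y}}(a_j-a_i)\cdot\sum_{y\in Y}a_y. \tag{6}$$
So $Y_0$ is the only dependent $r$-set, and $X$ is the only basis with $\Delta(X)\notin H$.

The matroid $M$ is 3-connected. Indeed, $\lambda(S)=|S|$ when $|S|<r$, and $\lambda(S)\ge r-1$ when $|S|=r$.

Let $N$ be represented by the rational columns $(1,a_i,a_i^3)^{\mathsf T}$ for $1\le i\le6$. This $H$-matroid does not depend on $m$. Its underlying matroid is $P_6$, which is 3-connected and not uniform. By (6) and the equation $\sum_{c\in C}a_c=0$, the minor $M/C\backslash D$ is a scaling of $N$.

Take distinct $c,c'\in C$ and distinct $d,d'\in D$. The quantity
$$\frac{\Delta(X)\,\Delta(X-d-d'+c+c')}{\Delta(X-d+c)\,\Delta(X-d'+c')}$$
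is invariant under scaling and has valuation $1$. In an $H$-matroid it would lie in $H$. So $M$ is not confined.

Finally, $E$ is the disjoint union of $Y_0$ and $X$.

* If $z\in Y_0$, then $M/z$ is an $H$-matroid and $M\backslash z$ is uniform.
* If $z\in X$, then $M\backslash z$ is an $H$-matroid and $M/z$ is uniform.

Uniform matroids contain no copy of $N$, and $H$-matroids are confined because $G$ is abelian. So every proper minor of $M$ is confined, while $|E|=2m+6$ is arbitrarily large. ∎

Substituting $t=\epsilon$ and $t=-\epsilon$, for a small $\epsilon>0$, gives two realizable orientations of this matroid whose chirotopes differ only at $X$. The argument above applies to this pair, with the diagonal subgroup of $\{\pm1\}^2$. Thus the Stabilizer Theorem has no analogue for oriented matroids with a size bound depending only on $N$, whereas the bound on the number of differing bases in §5 does hold.

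## References

1. M. Baker and N. Bowler, Matroids over partial hyperstructures, *Adv. Math.* 343 (2019).
2. M. Baker and O. Lorscheid, Foundations of matroids I: Matroids without large uniform minors, arXiv:2008.00014.
3. M. Baker, O. Lorscheid and T. Zhang, Foundations of matroids, Part 2: Further theory, examples, and computational methods, arXiv:2310.19952.
4. M. Baker, O. Lorscheid, Z. Walsh and T. Zhang, The foundation of generalized parallel connections, 2-sums, and segment-cosegment exchanges of matroids, preprint (2024).
5. R. E. Bixby, $\ell$-matrices and a characterization of binary matroids, *Discrete Math.* 8 (1974).
6. J. E. Bonin, A construction of infinite sets of intertwines for pairs of matroids, arXiv:1003.1120.
7. J. E. Bonin and W. R. Schmitt, Splicing matroids, arXiv:0902.0034.
8. J. F. Geelen, A. M. H. Gerards and A. Kapoor, The excluded minors for GF(4)-representable matroids, *J. Combin. Theory Ser. B* 79 (2000).
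9. J. Geelen, J. Oxley, D. Vertigan and G. Whittle, Weak maps and stabilizers of classes of matroids, *Adv. Appl. Math.* 21 (1998).
10. J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
11. R. A. Pendavingh and S. H. M. van Zwam, Confinement of matroid representations to subsets of partial fields, *J. Combin. Theory Ser. B* 100 (2010); arXiv:0806.4487.
12. R. A. Pendavingh and S. H. M. van Zwam, Representing some non-representable matroids, arXiv:1106.3088.
13. W. Wenzel, Projective equivalence of matroids with coefficients, *J. Combin. Theory Ser. A* 57 (1991).
14. G. Whittle, Stabilizers of classes of representable matroids, *J. Combin. Theory Ser. B* 77 (1999).
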